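\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat{\theta}}
\newcommand{\demend}{\hfill$\square$\medskip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Uniform sharp large deviations for the Ornstein-Uhlenbeck process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known sharp large deviation expansions for the maximum likelihood estimator of the Ornstein-Uhlenbeck drift require a fixed drift $\theta$ and a fixed threshold $c$, and they break down near four critical thresholds. We obtain expansions to all orders whose relative error is uniform over the whole $(\theta,c)$ plane. They hold as soon as $T(|\theta|+|c|)$ is large, where $T$ is the observation time. They cover squared radial processes of any dimension, and initial states that may be exponentially large. In the explosive case, they describe the tail inside the jump of the rate function and give the exact range of validity of the Cauchy approximation.
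\end{abstract}

\noindent{\bf A.M.S. Classification:} 60F10, 62M05, 41A60.\\
{\bf Key words:} Sharp large deviations, Ornstein-Uhlenbeck process, Uniform asymptotic expansions.

\section{Introduction.}

Let $(X_t)$ solve $dX_t=\theta X_t\,dt+dB_t$, where $(B_t)$ is a standard Brownian motion, and suppose that it is observed on $[0,T]$. The maximum likelihood estimator of $\theta$ depends only on $Y=X^2$, which is the case $\delta=1$ of the squared radial Ornstein-Uhlenbeck process
\begin{equation}\label{SDE}
dY_t=(\delta+2\theta Y_t)\,dt+2\sqrt{Y_t}\,dB_t,\qquad Y_0=y\geq0.
\end{equation}
We allow any known dimension $\delta>0$, and we write $\nu=\delta/2$ and $\tau=\delta T+y$. The estimator is
$$
\wh_T=\frac{Y_T-\tau}{2\int_0^TY_t\,dt}.
$$
For $\delta=1$ and $y=0$, its limit law is Gaussian at rate $\sqrt T$ in the stable case $\theta<0$, of Dickey-Fuller type at rate $T$ in the unstable case $\theta=0$, and Cauchy at rate $e^{\theta T}$ in the explosive case $\theta>0$. We study the tail probability
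$$
P_T(c)=\begin{cases}\p(\wh_T\geq c)&\text{if }c>\theta,\\ \p(\wh_T\leq c)&\text{if }c\leq\theta.\end{cases}
$$
The three cases can be described together by setting
$$
\rho_c=\max(\theta,\,-c,\,2c-\theta),\qquad
I(c)=\begin{cases}-\dfrac{(c-\theta)^2}{4c}&\text{if }\rho_c=-c>0,\\ \rho_c&\text{otherwise.}\end{cases}
$$
The known results take the following form.

\begin{theo}\label{T-OLD}
Let $y=0$, and fix $\theta$ and $c\neq\theta$. Then $T^{-1}\log P_T(c)\to-\delta I(c)$. If $c\neq0$, then $e^{\delta TI(c)}P_T(c)$ is a power of $T$ times a complete asymptotic series. This series is in $1/\sqrt T$ if $c=-\theta<0$ or $c=\theta/3<0$, and in $1/T$ otherwise.
\end{theo}

For $\delta=1$, the stable case is due to Florens-Landais and Pham \cite{FP} and to Bercu and Rouault \cite{BRo}, and the unstable and explosive cases to Bercu, Coutin and Savy \cite{BCS}. General $\delta$ was treated by Zani \cite{Z} for $\theta\leq0$ and by du Roy de Chaumaray \cite{dR} for $\theta>0$. Bercu and Richou \cite{BRi} gave a shorter proof of the logarithmic limit, together with concentration inequalities. For Cram\'er-type moderate deviations in explosive models, see \cite{JZ,JLZ,JWY}.

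The expansions of Theorem \ref{T-OLD} are not uniform. Their coefficients degenerate near $c=\pm\theta$ when $\theta>0$, and near $c=\theta$ and $c=\theta/3$ when $\theta<0$. They do not allow $c$ or $\theta$ to vary with $T$. In particular, they do not connect the Cauchy regime to the large deviation regime.

The aim of this paper is to remove these restrictions. By scaling, $T\wh_T$ has the law of $\wh_1$ for the drift $\theta T$ and the initial state $y/T$. Moreover, $|c|\leq\rho_c$, $|\theta|\leq3\rho_c$ and $\rho_c\leq|\theta|+2|c|$. The natural large parameter is therefore
$$
\lambda=T\rho_c\asymp T(|\theta|+|c|),
$$
and no asymptotic regime exists while $\lambda$ and $y/T$ stay bounded. We approximate $P_T(c)$ with a relative error that is exponentially small in $\lambda$, and we expand it to all orders, uniformly in $\theta$ and $c$.

The moment generating function is computed by Girsanov's formula, as in \cite{BCS}. We then replace the time varying change of probability of \cite{BCS} by a single contour integral. The use of special functions to describe coalescing critical points is classical, see Bleistein \cite{Bl} and Lugannani and Rice \cite{LR}. For $\theta=0$, $\delta=1$ and $y=0$, Abadir \cite{A} expressed the exact law through parabolic cylinder functions. Butler and Paolella \cite{BP} studied uniformity in the threshold for ratios of quadratic forms in a fixed finite number of variables.

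\section{A keystone lemma.}

Throughout the paper, $\kappa=\min(1,\delta)/20$, and our only assumption is
\begin{equation}\label{H}\tag{H}
\lambda\geq\lambda_0\qquad\text{and}\qquad y\leq Te^{\kappa\lambda}.
\end{equation}
The number $\lambda_0$ and the constants in $\cO$, $\lesssim$ and $\asymp$ depend only on $\delta$ and on the order $p$ of the expansion. They do not depend on $\theta$, $c$, $T$ or $y$.

We have $\{\wh_T\geq c\}=\{Z\geq0\}$, where $Z=(Y_T-\tau)/2-c\int_0^TY_t\,dt$. It is convenient to parametrize the argument $a$ of $\E[e^{aZ}]$ by a complex variable $w$. With the principal square root, let
$$
v=\sqrt{(c-\theta)^2+4cw},\qquad\rho=v-c,\qquad a=2w-\theta-\rho,
$$
$$
q=e^{-2\rho T},\qquad\Delta=1-\frac w\rho(1-q).
$$
Define
$$
F_T(w)=\Delta^{-\nu}\exp\Bigl(\frac{ywq}{\Delta}\Bigr)\frac{2\rho}{av},\qquad
F(w)=\Bigl(\frac{\rho}{\rho-w}\Bigr)^{\nu}\frac{2\rho}{av}.
$$
For real $w_0$, let $\cC(w_0)$ be the wedge $\{w_0+te^{\pm i\pi/3},\ t\geq0\}$, oriented upwards. Non-integer powers are continuous along the wedge and positive at its vertex.

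\begin{lem}\label{L-KEY}
Suppose that $v>0$, $\rho>0$, $\Delta>0$ and $a\neq0$ at $w=w_0$. The condition on $\Delta$ holds whenever $\rho(w_0)>w_0$.

\noindent a) The law of $\wh_T$ has no atom at $c$, and
\begin{equation}\label{INV}
\p(\wh_T\geq c)-\ind_{a(w_0)<0}=\frac1{2\pi i}\int_{\cC(w_0)}e^{-\tau w}F_T(w)\,dw.
\end{equation}
b) Assume (H) and $\rho(w_0)\geq0.99\rho_c$. At every point of $\cC(w_0)$ where
\begin{equation}\label{GAP}
T|\rho-w|\geq e^{-6\lambda/5},
\end{equation}
we have $|F_T|\lesssim|F|$. If \eqref{GAP} holds on the whole wedge, then $F_T=F\,(1+\cO(e^{-\lambda/3}))$ on it.
\end{lem}

\noindent{\bf Proof.} See Appendix A.\demend

\section{Uniform sharp large deviations results.}

We call \emph{core} the set of parameters such that $\theta>0$ and $T|c-\theta|\leq e^{-\theta T/2}$. Let $N$ be a standard Gaussian variable, with density $\varphi$ and distribution function $\Phi$. For $\theta>0$, let $V$ be an independent noncentral chi-square variable with $\delta$ degrees of freedom and noncentrality $2\theta y$, and set
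$$
S(\xi)=\p(N\geq\xi\sqrt V),\qquad\xi\geq0.
$$
For $\delta=1$ and $y=0$, this is the Cauchy tail $\pi^{-1}\arctan(1/\xi)$. Our first result gives $P_T(c)$ for all $(\theta,c)$, up to an exponentially small relative error.

\begin{theo}\label{T-EXP}
Assume (H).

\noindent a) Outside the core, $P_T(c)=\Psi\,(1+\cO(e^{-\kappa\lambda}))$, where
$$
\Psi=\pm\frac1{2\pi i}\int_{\cC(w_0)}e^{-\tau w}F(w)\,dw.
$$
The sign is $+$ if $c>\theta$ and $-$ otherwise, and $w_0<I(c)$ is any point close enough to $I(c)$.

\noindent b) In the core,
$$
P_T(c)=S\Bigl(\frac{|c-\theta|e^{\theta T}}{2\theta}\Bigr)\bigl(1+\cO(e^{-\kappa\lambda})\bigr).
$$
\end{theo}

The expansions involve two families of special functions. For $\alpha\in\R$ and $\beta,z>0$, let
\begin{equation}\label{DEFQ}
Q_{\alpha,\beta}(z)=\frac{z^{1-\alpha-\beta}}{\Gamma(\alpha)\Gamma(\beta)}\int_0^\infty e^{-s}s^{\beta-1}(z+s)^{\alpha-1}ds.
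\end{equation}
In terms of Tricomi's function, this is $U(\beta,\alpha+\beta,z)/\Gamma(\alpha)$. For $\alpha>0$, $\zeta\in\R$ and integers $k\geq0$, let
$$
W_{\alpha,k}(\zeta)=\frac1{2\pi i}\int_{x_0-i\infty}^{x_0+i\infty}e^{x^2/2}(x-\zeta)^{-\alpha}(x-\zeta_+)^k\,dx,
$$
where $x_0>\zeta$ and $\zeta_+=\max(\zeta,0)$. These are finite combinations of parabolic cylinder functions, and
\begin{equation}\label{W0}
W_{\alpha,0}(\zeta)=\frac1{\Gamma(\alpha)\sqrt{2\pi}}\int_0^\infty s^{\alpha-1}e^{\zeta s-s^2/2}ds.
\end{equation}
For $c<0$, we put $\sigma=\sqrt{2|c|/\tau}$. The four regions below cover the $(\theta,c)$ plane.

\begin{theo}\label{T-MAIN}
Let $p\geq0$ be an integer. Assume (H), and suppose that the parameters lie outside the core.

\noindent a) Let $c\geq\min(-\theta/2,\theta/4)$ and $z=2\tau|c-\theta|$. Take $(\alpha,\beta)=(\nu,\nu+1)$ if $c>\theta$ and $(\alpha,\beta)=(\nu+1,\nu)$ if $c<\theta$. With $\rho=\rho(w)$, let
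$$
g(w)=\bigl(\rho(\rho+w+2c)\bigr)^\nu\,\frac{\rho\,(2w+\rho+2c-\theta)}{2w(\rho+c)}.
$$
Then
\begin{equation}\label{MA}
P_T(c)=\tau^\delta e^{-\tau\rho_c}\Bigl[\sum_{k=0}^p\frac{(-1)^kg^{(k)}(\rho_c)}{k!\,\tau^k}Q_{\alpha-k,\beta}(z)
+\cO\Bigl(\frac{g(\rho_c)Q_{\alpha,\beta}(z)}{\lambda^{p+1}}\Bigr)\Bigr],
\end{equation}
where
$$
g(\rho_c)=\bigl(2\rho_c(\rho_c+c)\bigr)^\nu\,\frac{3\rho_c+2c-\theta}{2(\rho_c+c)}.
$$
b) Let $\theta\geq0$ and $c\leq-\theta/2$. Take $\alpha=\nu+1$, $\zeta=(c+\theta)/\sigma$ and
$$
g(\rho)=\Bigl(\frac{4|c|\rho}{\rho+\theta-2c}\Bigr)^\nu\frac{2\rho}{\rho+\theta}.
$$
Then
\begin{equation}\label{MB}
P_T(c)=\sigma^{1-\alpha}e^{\tau(c-\theta)^2/(4c)}\Bigl[\sum_{k=0}^p\frac{\sigma^kg^{(k)}(\rho_c)}{k!}W_{\alpha,k}(\zeta)
+\cO\Bigl(\frac{g(\rho_c)W_{\alpha,0}(\zeta)}{\lambda^{(p+1)/2}}\Bigr)\Bigr].
\end{equation}
c) Let $\theta<0$ and $\theta/2\leq c\leq\theta/4$. Then \eqref{MB} holds with $\alpha=\nu$, $\zeta=(3c-\theta)/\sigma$ and
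$$
g(\rho)=\Bigl(\frac{4|c|\rho}{\rho-\theta}\Bigr)^\nu\frac{2\rho}{\theta^2-\rho^2}.
$$
d) Let $\theta\leq0$ and $c\leq\theta/2$. Take $\zeta=(c-\theta)/\sigma$,
$$
g(\rho)=\Bigl(\frac{4|c|\rho}{(\rho-\theta)(\rho+\theta-2c)}\Bigr)^\nu\frac{2\rho}{\rho-\theta},\qquad f(\rho)=\frac{g(\rho)-1}{\rho+\theta}.
$$
Then $P_T(c)=g(-c)\Phi(-|\zeta|)(1+\cO(\lambda^{-1/2}))$, and
\begin{equation}\label{MD}
\p(\wh_T\leq c)=\Phi(\zeta)+\varphi(\zeta)\sum_{k=0}^p\frac{(-1)^k\sigma^{2k+1}f^{(2k)}(-c)}{2^kk!}+\cO\Bigl(\frac{P_T(c)}{\lambda^{p+1}}\Bigr).
\end{equation}
\end{theo}

For fixed $\theta$ and $c$, the classical large argument expansions of the special functions turn these formulas into series of the type in Theorem \ref{T-OLD}, now with any initial state. In the explosive case, the core and region a) merge into one formula. It involves the function
$$
\Lambda(z)=\frac1{\Gamma(\delta)}\int_0^\infty e^{-s}s^{\nu-1}(s-z)_+^\nu\,ds,\qquad z\in\R,
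$$
which is continuous and strictly decreasing, with $\Lambda(0)=1$.

\begin{cor}\label{C-JUMP}
Let $\theta T\geq\lambda_0$ and $y\leq Te^{\kappa\theta T}$. Uniformly over all $c\geq-\theta/2$, and with $g$ as in Theorem \ref{T-MAIN} a),
$$
P_T(c)=S\Bigl(\frac{|c-\theta|e^{\theta T}}{2\theta}\Bigr)\,\Lambda\bigl(2\tau(c-\theta)\bigr)\,\frac{g(\rho_c)}{(2\theta)^\delta}\Bigl[1+\cO\Bigl(\frac1{\theta T}\Bigr)\Bigr].
$$
In particular, fix $\theta>0$ and $y$, and let $T\to\infty$. The ratio of $P_T(c)$ to the first factor tends to $1$ uniformly over $|c-\theta|\leq r_T$ if and only if $Tr_T\to0$. Moreover, for $0<\gamma<\theta$,
$$
\frac1T\log P_T(\theta\pm e^{-\gamma T})\longrightarrow-\delta(\theta-\gamma).
$$
\end{cor}

Thus every value in the jump of the rate function at $c=\theta$ is attained on a suitable scale. The next result concerns the flat part of the rate function and its left end.

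\begin{cor}\label{C-FLAT}
Fix $\theta>0$ and $y$, and let $T\to\infty$. Here the constants may depend on all the fixed parameters.

\noindent a) For fixed $|c|<\theta$,
$$
\p(\wh_T\leq c)=\frac{e^{-\theta\tau}}{\Gamma(1+\nu)}\Bigl(\frac{\tau\theta(\theta+c)}{\theta-c}\Bigr)^\nu\bigl(1+\cO(T^{-1})\bigr).
$$
b) For fixed $\xi\in\R$,
$$
\p\Bigl(\wh_T\leq-\theta+\xi\sqrt{\frac{2\theta}\tau}\Bigr)=\frac{e^{-\theta\tau}}{\Gamma(1+\nu)}\Bigl(\frac{\theta\tau}2\Bigr)^{\nu/2}\E\bigl[(N+\xi)_+^\nu\bigr]\bigl(1+\cO(T^{-1/2})\bigr).
$$
\end{cor}

\begin{rem}\rm
For $\delta=1$ and $y=0$, the prefactor in a) has order $T^{1/2}$, and b) gives
$$
\p(\wh_T\leq-\theta)\sim\pi^{-1}\Gamma(3/4)(\theta T)^{1/4}e^{-\theta T}.
$$
The arXiv version of \cite{BCS} states the orders $T^{-1/2}$ and $T^{-1/4}$ in Theorem 3.3 c) and d), and the same shift of exponents appears in Theorem 2.2 (iii) and (iv) of the arXiv version of \cite{dR}. These statements need correcting. As a simple check, for $0<c<\theta$ we have $\p(\wh_T\leq c)\geq\p(X_T^2\leq T)\sim2\sqrt{\theta T/\pi}\,e^{-\theta T}$.
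\end{rem}

\begin{rem}\rm
We have not optimized $\kappa$, but an exponential bound on $y$ is necessary. Take $c=0$, $\theta>0$ and $y=Te^\lambda$. Then $\Psi=e^{-\theta\tau}(\theta\tau)^\nu/\Gamma(1+\nu)$ and $P_T(0)=\p(Y_T\leq\tau)$. The law of $Y_T$ is a Poisson mixture of gamma laws. The term of index one in this mixture already contributes $(1+o(1))\lambda^2\Psi/(1+\nu)$, so Theorem \ref{T-EXP} fails.
\end{rem}

\section{Proofs of the main results.}

Theorems \ref{T-EXP} and \ref{T-MAIN} are invariant under scaling, so we take $T=1$ in their proofs. Then $\rho_c=\lambda$ and $\delta\leq\tau\lesssim e^{\kappa\lambda}$. We put $n=\tau\lambda$ and $G=\rho+w+2c$. Expanding $v^2=(\rho+c)^2$ gives
\begin{align}
(\rho-w)G&=(w-\theta)(2c-\theta-w),& a\,(2w+\rho+2c-\theta)&=4w(w-\theta),\label{IDW}\\
4c(\rho-w)&=(\rho-\theta)(2c-\theta-\rho),& 2ac&=\rho^2-\theta^2.\label{IDR}
\end{align}
We shall often use the elementary inequality
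\begin{equation}\label{ELEM}
|r+te^{\pm2i\pi/3}|\geq(r+t)/2,\qquad r,t\geq0.
\end{equation}
Let $\cD(u_0)=\{u_0+te^{\pm2i\pi/3},\ t\geq0\}$, oriented upwards. The substitution $u=\tau(I(c)-w)$ maps $\cC(I(c)-u_0/\tau)$ onto $\cD(u_0)$ and reverses the orientation.

By \eqref{IDW} and \eqref{IMA} below, $F$ has no non-real singularity where $\re\rho>0$. Hence, by Cauchy's theorem, the vertex in the definition of $\Psi$ may be moved along any real interval on which $v>0$, $\rho>\max(w,0)$ and $a\neq0$. Theorem \ref{T-EXP} a) is proved region by region, together with Theorem \ref{T-MAIN}.

\subsection{Proof of Theorems \ref{T-EXP} a) and \ref{T-MAIN} in region a).}\label{S-A}

\begin{lem}\label{L-Q}
Let $\alpha,\beta>0$ with $\alpha+\beta=\delta+1$, let $z>0$ and $u_0=\min(1,z/2)$. For all integers $k\geq0$ and all $m\geq0$,
$$
\frac1{2\pi i}\int_{\cD(u_0)}\frac{e^uu^k\,du}{u^\alpha(z-u)^\beta}=Q_{\alpha-k,\beta}(z),\qquad
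\int_{\cD(u_0)}\frac{|e^u|(1+|u|)^m|du|}{|u|^\alpha|z-u|^\beta}\lesssim Q_{\alpha,\beta}(z),
$$
with a constant depending only on $\alpha$, $\beta$ and $m$.
\end{lem}

\noindent{\bf Proof.} See Appendix B.\demend

\noindent{\bf Step 1. The amplitude.} In region a), we have $c\geq-\lambda/2$ and $I(c)=\lambda=\max(\theta,2c-\theta)$. At $w=\lambda$,
$$
\rho=\lambda,\qquad v=\lambda+c\asymp\lambda,\qquad G=2v,\qquad2w+\rho+2c-\theta\geq2v.
$$
Since $v^2=(\lambda+c)^2+4c(w-\lambda)$, all the factors of $g$ stay close to these values in a disc $|w-\lambda|\leq\eta_0\lambda$, where $\eta_0$ is an absolute constant. In this disc, $g$ is holomorphic and $|g|\asymp\lambda^\delta$. On a wedge with vertex $\lambda+\cO(1)$, we have $|w|\gtrsim\lambda$, and $|v|\gtrsim\lambda$ by \eqref{REV}. Hence, on such a wedge,
\begin{equation}\label{BG}
|G|\lesssim\lambda+|w-\lambda|,\qquad|g(w)|\lesssim\lambda^\delta(1+|w-\lambda|)^{\delta+2}.
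\end{equation}
Cauchy's estimates give $|g^{(k)}(\lambda)|\lesssim\lambda^{\delta-k}$. Using them for $|w-\lambda|\leq\eta_0\lambda/2$, and \eqref{BG} elsewhere, we obtain on the whole wedge
\begin{equation}\label{TAY}
\Bigl|g(w)-\sum_{k=0}^p\frac{g^{(k)}(\lambda)}{k!}(w-\lambda)^k\Bigr|\lesssim\frac{g(\lambda)}{\lambda^{p+1}}(1+|w-\lambda|)^{p+\delta+3}.
\end{equation}
Furthermore, \eqref{IDW} shows that
\begin{equation}\label{FG}
F(w)=\frac{g(w)}{w-\theta}\bigl((w-\theta)(2c-\theta-w)\bigr)^{-\nu}.
\end{equation}

\noindent{\bf Step 2. The contour.} Take $u_0=\min(1,z/2)$ and $w_0=\lambda-u_0/\tau$. The interval $[w_0,\lambda)$ lies strictly between $\theta$ and $2c-\theta$. By \eqref{IDW}, on this interval $\rho>w$ and $a$ has the sign of $c-\theta$. Also, $\rho(w_0)=\lambda+\cO(1)$.

Outside the core, $|c-\theta|\geq e^{-\lambda/2}$. This is clear if $\theta>0$, and $c-\theta=\lambda-c\geq\lambda/2$ if $\theta\leq0$. Therefore $u_0/\tau\gtrsim e^{-\lambda/2}$. At the point $w=w_0+te^{\pm i\pi/3}$, both $|w-\theta|$ and $|2c-\theta-w|$ are at least $(u_0/\tau+t)/2$. Thus \eqref{IDW} and \eqref{BG} give
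$$
|\rho-w|\gtrsim\frac{(u_0/\tau+t)^2}{\lambda+t}\gtrsim\frac{e^{-\lambda}}\lambda,
$$
and \eqref{GAP} holds on the whole wedge.

\medskip\noindent{\bf Step 3. Conclusion.} Lemma \ref{L-KEY} and \eqref{FG} yield
$$
P_T(c)=\frac{\tau^\delta e^{-\tau\lambda}}{2\pi i}\int_{\cD(u_0)}\frac{e^u\,g(\lambda-u/\tau)}{u^\alpha(z-u)^\beta}\bigl(1+\cO(e^{-\lambda/3})\bigr)du,
$$
and $\Psi$ is the same expression without the error factor. By \eqref{TAY} and Lemma \ref{L-Q}, $\Psi$ has the expansion \eqref{MA}. The case $p=0$ shows that $\Psi\asymp\tau^\delta e^{-\tau\lambda}g(\lambda)Q_{\alpha,\beta}(z)$. By \eqref{BG} and Lemma \ref{L-Q}, we also have $|P_T(c)-\Psi|\lesssim e^{-\lambda/3}\Psi$. Both statements follow.\demend

\subsection{Proof of Theorems \ref{T-EXP} a) and \ref{T-MAIN} in regions b) and c).}

In regions b), c) and d), we have $c<0$ and $|c|\asymp\lambda$, so that $\sigma/\lambda\asymp n^{-1/2}$. Put $x=(\rho+c)/\sigma$. By \eqref{IDR} and $dw=v\,d\rho/(2c)$,
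\begin{equation}\label{GAUSS}
-\tau w=\frac{\tau(c-\theta)^2}{4c}+\frac{x^2}2,\qquad F(w)\,dw=H(\rho)\,d\rho,
\end{equation}
where
$$
H(\rho)=\Bigl(\frac{4|c|\rho}{(\rho-\theta)(\rho+\theta-2c)}\Bigr)^\nu\frac{2\rho}{\rho^2-\theta^2}.
$$
When $w$ moves upwards, $x$ moves downwards.

\begin{lem}\label{L-W}
Let $\alpha>0$, $\zeta\in\R$, and let $\mathcal X$ be the image of $\cD(1)$ under $u\mapsto\sqrt{\zeta_+^2+2u}$. The line of integration in the definition of $W_{\alpha,k}$ may be replaced by $\mathcal X$, and
$$
\int_{\mathcal X}|e^{x^2/2}|\,|x-\zeta|^{-\alpha}|x-\zeta_+|^k|dx|\lesssim(1+\zeta_+)^{-k}W_{\alpha,0}(\zeta),
$$
with a constant depending only on $\alpha$ and $k$. Moreover, $|x-\xi|\gtrsim1/(1+\zeta_+)$ for all $x\in\mathcal X$ and all real $\xi\leq\zeta_+$.
\end{lem}

\noindent{\bf Proof.} See Appendix B.\demend

In regions b) and c), we have $\lambda=-c+\sigma\zeta_+$, and $w=I(c)$ corresponds to $\rho=\lambda$. Take $w_0=I(c)-1/\tau$. Then $x$ runs over $\mathcal X$, and $\lambda<\rho\leq\lambda+\sqrt2\sigma$ for $w\in[w_0,I(c))$. By \eqref{IDR}, $\rho>w$ on this interval. In region b), $a<0$ there. In region c), $\lambda\leq|\theta|/2$, so that $a>0$ there.

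Since $\theta\leq\lambda$ and $2c-\theta\leq\lambda$, Lemma \ref{L-W} shows that both $|\rho-\theta|$ and $|\rho+\theta-2c|$ are $\gtrsim\sigma/(1+\zeta_+)\gtrsim1/\tau$ on the contour. Thus $|\rho-w|\gtrsim1/(\tau^2\lambda)$, and \eqref{GAP} holds. Lemma \ref{L-KEY} and \eqref{GAUSS} give
\begin{equation}\label{PB}
P_T(c)=\frac{\sigma^{1-\alpha}e^{\tau(c-\theta)^2/(4c)}}{2\pi i}\int_{\mathcal X}\frac{e^{x^2/2}g(\rho)}{(x-\zeta)^\alpha}\bigl(1+\cO(e^{-\lambda/3})\bigr)dx,
\end{equation}
and $\Psi$ is the same expression without the error factor.

We claim that $g(\lambda)\asymp\lambda^{\alpha-1}$, and that $|g|\lesssim\lambda^{\alpha-1}$ both on the contour and in the disc $|\rho-\lambda|\leq\lambda/2$, where $g$ is holomorphic. In region b), this is immediate from $\re\rho>0$. In region c), we also need $|\rho+\theta|\gtrsim\lambda$. In the disc, this follows from $|\theta|\geq2\lambda$. On the contour, $I(c)\geq|\theta|/8$ gives $|w|\gtrsim\lambda$, whence $|v+c-\theta|\lesssim|w|$ and
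$$
|\rho+\theta|=\frac{4|c||w|}{|v+c-\theta|}\gtrsim\lambda.
$$

The claim implies that $|g^{(k)}(\lambda)|\lesssim g(\lambda)\lambda^{-k}$. Since $\rho-\lambda=\sigma(x-\zeta_+)$, it also implies that the Taylor remainder of order $p$ of $g$ at $\lambda$ is
$$
\cO\bigl(g(\lambda)\,n^{-(p+1)/2}|x-\zeta_+|^{p+1}\bigr)
$$
on the whole contour. By Lemma \ref{L-W}, $\Psi$ has the expansion \eqref{MB}, and $|P_T(c)-\Psi|\lesssim e^{-\lambda/3}\Psi$. Note that the $k$-th term of \eqref{MB}, divided by the leading term, is $\cO\bigl(n^{-k/2}(1+\zeta_+)^{-k}\bigr)$.\demend

\subsection{Proof of Theorems \ref{T-EXP} a) and \ref{T-MAIN} in region d).}

Here $\lambda=|c|$, $|\theta|\leq2\lambda$, $\tau I(c)=\zeta^2/2\lesssim n$ and
$$
H(\rho)=\frac{g(\rho)}{\rho+\theta}=\frac1{\rho+\theta}+f(\rho).
$$
The function $g$ is holomorphic on $\re\rho>0$ and $\cO(1)$ on $\re\rho\geq\lambda/4$. It satisfies $g(\lambda)\asymp1$, and $g(-\theta)=1$ if $\theta<0$. So $f$ is holomorphic on $\re\rho>0$. Moreover, $|f|\lesssim1/\lambda$ on $\re\rho\geq\lambda/2$. This is direct when $|\rho+\theta|\geq\lambda/8$, and follows from the maximum principle otherwise.

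Choose $u_0\in\{1,3\}$ with $|u_0-\zeta^2/2|\geq1$, and take $w_0=I(c)-u_0/\tau$. The contour is $x=\sqrt{2u}$ with $u\in\cD(u_0)$. On it, $\re\rho\geq\lambda$, so $|\rho-w|\geq\lambda/4$ by \eqref{IDR}. In addition, $|x^2-\zeta^2|\geq1$, so $|x-\zeta|\geq1/(|x|+|\zeta|)$.

At the vertex $x_0=\sqrt{2u_0}$, we have $\rho>w$, and $a>0$ if and only if $x_0<\zeta$. By \eqref{W0} with $\alpha=1$ and the residue theorem,
$$
\frac1{2\pi i}\int e^{(x^2-\zeta^2)/2}\frac{dx}{x-\zeta}=\Phi(\zeta)-\ind_{x_0<\zeta}.
$$
Lemma \ref{L-KEY} therefore gives
\begin{equation}\label{PD}
\p(\wh_T\leq c)=\Phi(\zeta)+J+\cO\bigl(\sqrt n\,e^{-\lambda/3}\varphi(\zeta)\bigr),
\end{equation}
where
$$
J=\frac{\sigma}{2\pi i}\int e^{(x^2-\zeta^2)/2}f(\lambda+\sigma x)\,dx.
$$
The same computation with $x_0$ close to $0$ shows that $\Psi=\Phi(\zeta)+J$ if $\zeta\leq0$, and $\Psi=1-\Phi(\zeta)-J$ if $\zeta>0$.

Expand $f$ at $\lambda$ to order $2p+1$. The odd powers of $x$ integrate to zero, and
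$$
\frac1{2\pi i}\int e^{x^2/2}x^{2k}dx=\frac{(-1)^k(2k)!}{2^kk!\sqrt{2\pi}}.
$$
Hence $J$ equals the middle term of \eqref{MD}, up to $\cO(n^{-p-3/2}\varphi(\zeta))$. Taking $p=0$ and using $g(\lambda)-1=-\sigma\zeta f(\lambda)$, we obtain
$$
|\Psi-g(\lambda)\Phi(-|\zeta|)|\lesssim n^{-1/2}\bigl(\varphi(\zeta)-|\zeta|\Phi(-|\zeta|)\bigr)+n^{-3/2}\varphi(\zeta)\lesssim n^{-1/2}\Phi(-|\zeta|),
$$
because $\Phi(-|\zeta|)\asymp\varphi(\zeta)/(1+|\zeta|)$ and $\varphi(\zeta)-|\zeta|\Phi(-|\zeta|)\lesssim\Phi(-|\zeta|)$. In particular, $\Psi\gtrsim\varphi(\zeta)/\sqrt n$. Relative to $\Psi$, the error in \eqref{PD} is thus $\cO(ne^{-\lambda/3})=\cO(e^{-\kappa\lambda})$, and the error in $J$ is $\cO(n^{-p-1})$.\demend

\subsection{Proof of Theorem \ref{T-EXP} b).}

In the core, $\lambda=\theta+\cO(1)$. Set
$$
h=c-\theta,\quad\ve=2\theta e^{-\theta},\quad\mu=\sqrt{\ve^2+h^2},\quad s=w-\theta,\quad b=\frac{s(2h-s)}{\ve^2},
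$$
and
$$
L(b)=\E[e^{-bV/2}]=(1+b)^{-\nu}\exp\Bigl(-\theta y+\frac{\theta y}{1+b}\Bigr),\qquad L_0=L(h^2/\ve^2).
$$
Let $s_0=h+\ve/\sqrt n$ if $h>0$, and $s_0=h-\ve/\sqrt n$ otherwise. We integrate along $s=s_0+te^{\pm i\pi/3}$.

\begin{lem}\label{L-S}
On $\cC(s_0)$, we have $\re(1+b)\geq1/2$. With the sign of $s_0$,
$$
\pm\frac1{2\pi i}\int_{\cC(s_0)}L(b)\frac{ds}s=S(|h|/\ve)\gtrsim\frac{L_0}{\sqrt n}.
$$
The integral of $|L(b)/s|$ is $\cO(\sqrt nL_0)$ over $\cC(s_0)$, and $\cO((\mu/\eta)^\delta L_0)$ over its part $t\geq\eta$, for any $\eta>0$.
\end{lem}

\noindent{\bf Proof.} See Appendix B.\demend

Take $\eta=e^{-\theta/4}$. Since $\mu\lesssim\eta^2$, both $h$ and $s_0$ are $\cO(\eta^2)$.

For $t\leq\eta$, we have $s=\cO(\eta)$. Hence $\rho=\theta+\cO(\eta)$, $G=4\theta+\cO(\eta)$ and $q=e^{-2\theta}(1+\cO(\eta))$. By \eqref{IDW} and $|1+b|\geq1/2$,
$$
\Delta=\frac{s(2h-s)+Gwq}{\rho G}=e^{-2\theta}(1+b)(1+\cO(\eta)),\qquad\frac{2\rho}{av}=\frac{1+\cO(\eta)}s.
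$$
In particular, at the vertex, $\Delta>0$ and $a$ has the sign of $s_0$, so \eqref{INV} applies. Since $e^{-\tau w}=e^{-\delta\theta-\theta y}e^{-\tau s}$ and $\theta y\leq n$, we find
$$
e^{-\tau w}F_T(w)=\frac{L(b)}s\bigl(1+\cO(n\eta)\bigr),\qquad t\leq\eta.
$$

For $t\geq\eta$, we have $|s|\asymp|2h-s|\asymp t$. Step 1 of Section \ref{S-A} applies in the core and gives $|\rho-w|\gtrsim\eta^2/\lambda$, so \eqref{GAP} holds at these points. By Lemma \ref{L-KEY} b), \eqref{BG} and \eqref{FG}, this part of \eqref{INV} is at most a constant times
$$
e^{-\tau\theta}\theta^\delta\int_\eta^\infty e^{-\delta t/2}(1+t)^{\delta+2}\frac{dt}{t^{\delta+1}}
\lesssim e^{-\theta y}(\ve/\eta)^\delta\leq(\mu/\eta)^\delta L_0.
$$

Combining the two ranges with Lemma \ref{L-S}, we conclude that
$$
\Bigl|\frac{P_T(c)}{S(|h|/\ve)}-1\Bigr|\lesssim n^2\eta+\sqrt n\,\eta^\delta\lesssim e^{-\kappa\lambda},
$$
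since $n\lesssim\lambda e^{\kappa\lambda}$ and $\kappa=\min(1,\delta)/20$.\demend

\subsection{Proof of Corollaries \ref{C-JUMP} and \ref{C-FLAT}.}

We return to general $T$. For Corollary \ref{C-JUMP}, put $\xi=|c-\theta|e^{\theta T}/(2\theta)$ and $z=2\tau(c-\theta)$.

In the core, $z$ is exponentially small in $\theta T$. We have $\Lambda(z)=1+\cO(|z|^{\min(\nu,1)})$ and $g(\rho_c)=(2\theta)^\delta(1+\cO(|c-\theta|/\theta))$. So the formula follows from Theorem \ref{T-EXP} b).

Outside the core, $\xi\geq e^{\theta T/2}/(2\theta T)$. Formula \eqref{CRAIG} and the duplication formula give
\begin{equation}\label{STAIL}
S(\xi)=\frac{2^{-\delta}\Gamma(\delta)}{\Gamma(\nu)\Gamma(\nu+1)}\,e^{-\theta y}\xi^{-\delta}\Bigl[1+\cO\Bigl(\frac{1+\theta y}{\xi^2}\Bigr)\Bigr],
\end{equation}
and the error is exponentially small. Also $\tau\rho_c=\tau\theta+z_+$, and a shift of variable in \eqref{DEFQ} shows that
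$$
e^{-z_+}Q_{\alpha,\beta}(|z|)=\frac{\Gamma(\delta)}{\Gamma(\nu)\Gamma(\nu+1)}\,|z|^{-\delta}\Lambda(z).
$$
Hence \eqref{MA} with $p=0$ is the announced formula.

If $Tr_T\to0$, the factors $\Lambda$ and $g(\rho_c)/(2\theta)^\delta$ tend to $1$ uniformly. Otherwise, $r_T\geq r/T$ along a subsequence for some $r>0$, and at $c=\theta+r/T$ the ratio tends to $\Lambda(2\delta r)<1$. The last assertion of Corollary \ref{C-JUMP} follows from \eqref{STAIL}.

Corollary \ref{C-FLAT} a) with $c\geq-\theta/2$ follows from \eqref{MA}, since $g(\theta)=(2\theta(\theta+c))^\nu$ and $Q_{\nu+1,\nu}(z)=z^{-\nu}(1+\cO(1/z))/\Gamma(1+\nu)$ as $z\to\infty$. In region b), we have $\tau(c-\theta)^2/(4c)=-\theta\tau-\zeta^2/2$, so by \eqref{W0} the leading term of \eqref{MB} is
$$
\frac{e^{-\theta\tau}}{\Gamma(1+\nu)}\,\sigma^{-\nu}g(\rho_c)\,\E\bigl[(N+\zeta)_+^\nu\bigr].
$$
For fixed $-\theta<c<-\theta/2$, we have $\zeta\asymp\sqrt T$ and $g(\theta)=(2|c|\theta/(\theta-c))^\nu$. The expectation is $\zeta^\nu(1+\cO(1/T))$, and the term $k=1$ has relative size $\cO(1/T)$. Taking $p=1$ completes part a). In part b), $\zeta=\xi+\cO(T^{-1/2})$ and $g(\rho_c)=\theta^\nu(1+\cO(T^{-1/2}))$, and we take $p=0$.\demend

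\appendix
\section{Appendix A: Proof of the keystone Lemma \ref{L-KEY}.}

By scaling, we may take $T=1$. Write $v_0$, $\rho_0$, $a_0$ for the values at $w_0$.

\medskip\noindent{\bf Step 1. Geometry of the wedge.} On $\cC(w_0)$, we have $v^2=v_0^2+4cte^{\pm i\pi/3}$. If $c\geq0$, then $\re v\geq v_0$. If $c<0$, then \eqref{ELEM} gives $2(\re v)^2=|v^2|+\re(v^2)\geq3v_0^2/2$. In both cases,
\begin{equation}\label{REV}
\re v\geq\frac{\sqrt3}2v_0,\qquad\re\rho\geq\frac{\sqrt3}2\rho_0,\qquad|\arg v|\leq\frac\pi3.
\end{equation}
So $\rho$ is the principal square root of $\theta^2+2ac$, by \eqref{IDR}. From $\re v\,\im v=2c\im w$, we also get
\begin{equation}\label{IMA}
\im a=2\im w\,\frac{\re\rho}{\re v}.
\end{equation}
Thus the curve $a(\cC(w_0))$ meets the real axis only at $a_0$, and $a\sim2w$ at infinity.

\medskip\noindent{\bf Step 2. The moment generating function.} We now view $\rho=\sqrt{\theta^2+2ac}$ and $w=(a+\theta+\rho)/2$ as functions of $a$. We use two classical facts, see for example \cite{PY}. First, the laws $\p_\theta$ and $\p_\phi$ of \eqref{SDE} on $[0,1]$ are equivalent, with
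$$
\frac{d\p_\theta}{d\p_\phi}=\exp\Bigl(\frac{\theta-\phi}2(Y_1-\tau)-\frac{\theta^2-\phi^2}2\int_0^1Y_t\,dt\Bigr).
$$
Second, for $\rho>0$, the variable $2\rho Y_1/(1-q)$ is noncentral chi-square under $\p_{-\rho}$, with $\delta$ degrees of freedom and noncentrality $2\rho yq/(1-q)$. For $a$ in a small real interval $A$ around $a_0$, we have $\rho>0$ and $\Delta>0$. Taking $\phi=-\rho$ gives
\begin{equation}\label{MGF}
\E[e^{aZ}]=e^{-\tau w}\E_{-\rho}[e^{wY_1}]=e^{-\tau w}\Delta^{-\nu}\exp(ywq/\Delta)=:M(a).
\end{equation}

\noindent{\bf Step 3. Continuation.} The function $\Delta=e^{-\rho}(\cosh\rho-(a+\theta)\rho^{-1}\sinh\rho)$ has no non-real zero. Indeed, at a zero, $\psi(t)=\sinh(\rho t)$ satisfies $\psi''=\rho^2\psi$, $\psi(0)=0$ and $\psi'(1)=(a+\theta)\psi(1)$. Integration by parts then yields
$$
0<\int_0^1|\psi'-\theta\psi|^2dt=a\Bigl(|\psi(1)|^2-2c\int_0^1|\psi|^2dt\Bigr),
$$
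so $a$ is real. Therefore $M$ is holomorphic on the simply connected domain $(\C\setminus\R)\cup A$, and \eqref{MGF} holds whenever $\re a\in A$.

Let $|a|\to\infty$ with $\re a\geq a_0$ and $|\im a|\geq|a|/2$. Then $e^{-\tau w}$ is bounded. If $c\neq0$, we have $\re\rho\asymp|\rho|\asymp|a|^{1/2}$, $\Delta\sim-w/\rho$ and $wq/\Delta\to0$. If $c=0$, then $\rho$ is constant, $|\Delta|\asymp|a|$ and $wq/\Delta$ is bounded. Hence $M(a)=\cO(|a|^{-\nu/2})$. In this paragraph, the constants may depend on all the parameters.

It follows that the tilted law of $Z$ has a characteristic function tending to zero, so $Z$ has no atom. The inversion formula reads
\begin{equation}\label{BROM}
\p(Z\geq0)-\ind_{a_0<0}=\frac1{2\pi i}\int_{a_0-i\infty}^{a_0+i\infty}M(a)\frac{da}a.
\end{equation}
The decay of $M$ allows us to move the line onto $a(\cC(w_0))$. Since $da=2\rho\,dw/v$, this proves a).

\medskip\noindent{\bf Step 4. The remainder.} With $R=wq/(\rho-w)$, we have
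$$
\Delta=\Bigl(1-\frac w\rho\Bigr)(1+R),\qquad\frac{ywq}\Delta=\frac{y\rho R}{1+R}.
$$
Under the assumptions of b), \eqref{REV} gives $\re\rho\geq0.85\lambda$. As $|c|\leq\lambda$, it also gives $|\rho|\lesssim\re\rho$. Now $|R|\leq(1+|\rho|/|\rho-w|)e^{-2\re\rho}$. Wherever \eqref{GAP} holds, we therefore have
$$
(1+y|\rho|)|R|\lesssim e^{(\kappa+6/5)\lambda}(\re\rho)^2e^{-2\re\rho}\lesssim\lambda^2e^{-0.45\lambda}.
$$
This proves $|F_T|\lesssim|F|$. If the bound holds on the whole wedge, the continuous determination of $(1+R)^{-\nu}$ is the principal one, and b) follows.\demend

\section{Appendix B: On the model integrals.}

\subsection{Proof of Lemma \ref{L-Q}.}

On $\cD(u_0)$, we have $\re(z-u)\geq z/2$, so $(z-u)^{-\beta}=\Gamma(\beta)^{-1}\int_0^\infty s^{\beta-1}e^{-(z-u)s}ds$. By Fubini's theorem and Hankel's formula, the first integral of the lemma equals
$$
\frac1{\Gamma(\beta)\Gamma(\alpha-k)}\int_0^\infty e^{-zs}s^{\beta-1}(1+s)^{\alpha-k-1}ds=Q_{\alpha-k,\beta}(z).
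$$
Next, $|e^u|\leq e^{1-t/2}$, $|u|\asymp u_0+t$ and $|z-u|\asymp z+t$. So the second integral is $\cO(z^{-\beta})$ if $z\geq2$. If $z\leq2$, it is $\cO(\int_0^\infty(z+t)^{-\delta-1}dt)=\cO(z^{-\delta})$. By \eqref{DEFQ}, $Q_{\alpha,\beta}(z)\asymp z^{-\delta}(1+z)^{\alpha-1}$, which has the same order in both ranges.\demend

\subsection{Proof of Lemma \ref{L-W}.}

The curve $\mathcal X$ crosses the real axis to the right of $\zeta_+$ and has asymptotic directions $\pm\pi/3$. The change of contour is therefore justified by Cauchy's theorem. Formula \eqref{W0} follows by writing $(x-\zeta)^{-\alpha}$ as a Laplace transform, and it shows that
$$
W_{\alpha,0}(\zeta)\asymp e^{\zeta^2/2}(1+\zeta)^{\alpha-1}\ \text{ if }\zeta\geq0,\qquad
W_{\alpha,0}(\zeta)\asymp(1+|\zeta|)^{-\alpha}\ \text{ if }\zeta\leq0.
$$
On $\mathcal X$, we have $\re x>0$, $|dx|=dt/|x|$ and $|e^{x^2/2}|=e^{\zeta_+^2/2+1-t/2}$. By \eqref{ELEM},
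$$
|x|\asymp|x+\zeta_+|\asymp\zeta_++\sqrt{1+t},\qquad|x-\zeta_+|=\frac{2|u|}{|x+\zeta_+|}\asymp\frac{1+t}{\zeta_++\sqrt{1+t}}.
$$
If $\zeta\geq0$, the integrand with respect to $t$ is at most a constant times
$$
e^{\zeta^2/2}(1+\zeta)^{\alpha-k-1}(1+t)^me^{-t/2},
$$
for some $m$ depending only on $\alpha$ and $k$. If $\zeta\leq0$, we use $|x-\zeta|\gtrsim1+|\zeta|$ instead. This gives the integral bound.

Finally, if $\xi\leq0$, then $|x-\xi|\geq|x|\geq1$. If $0<\xi\leq\zeta_+$, then $|x^2-\xi^2|\geq1+t$ by \eqref{ELEM}, while $|x+\xi|\lesssim\zeta_++\sqrt{1+t}$.\demend

\subsection{Proof of Lemma \ref{L-S}.}

Put $d=\ve/\sqrt n$ and $b_0=h^2/\ve^2$. We have $\ve^2b=h^2-(s-h)^2$. On every ray $s=s_0+te^{i\omega}$ with $\pi/3\leq|\omega|\leq\pi/2$,
$$
\re\bigl((s-h)^2\bigr)\leq d^2+dt-t^2/2\leq2d^2-t^2/4.
$$
Consequently, for $n\geq4$,
$$
\re(1+b)\geq(1+b_0)\Bigl(1-\frac2n\Bigr)+\frac{t^2}{4\ve^2}\geq\max\Bigl(\frac12,\frac{\mu^2+t^2}{4\ve^2}\Bigr).
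$$
Since $\theta y\leq n$, it follows that $\theta y/|1+b|\leq\theta y/(1+b_0)+4$, whence
$$
|L(b)|\lesssim L_0\,(1+t^2/\mu^2)^{-\nu}.
$$
Together with $|s|\geq(|s_0|+t)/2\geq(\mu/\sqrt n+t)/2$, this gives both integral bounds.

As a function of $s$, $L(b)$ is the moment generating function of $N\sqrt V/\ve-hV/\ve^2$. This variable is positive exactly when $N>(h/\ve)\sqrt V$. We apply the inversion formula \eqref{BROM} to it and rotate the line onto $\cC(s_0)$, which the bounds above allow. By the symmetry of $N$, we obtain the announced identity.

For the lower bound, we use Craig's formula \cite{Cr} in the form
$$
\p(N\geq x)=\frac1\pi\int_0^\infty e^{-x^2(1+r^2)/2}\frac{dr}{1+r^2},\qquad x\geq0.
$$
It gives
\begin{equation}\label{CRAIG}
S(\xi)=\frac1\pi\int_0^\infty L\bigl(\xi^2(1+r^2)\bigr)\frac{dr}{1+r^2}.
\end{equation}
For $0\leq r\leq n^{-1/2}$, we have $L(b_0(1+r^2))\geq(1+r^2)^{-\nu}e^{-\theta yr^2}L_0\gtrsim L_0$. Hence $S(|h|/\ve)\gtrsim L_0/\sqrt n$.\demend

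\begin{thebibliography}{99}
\bibitem{A} K. M. Abadir. The limiting distribution of the autocorrelation coefficient under a unit root. {\em Ann. Statist.} 21 (1993), 1058--1070.
\bibitem{BCS} B. Bercu, L. Coutin and N. Savy. Sharp large deviations for the non-stationary Ornstein-Uhlenbeck process. {\em Stochastic Process. Appl.} 122 (2012), 3393--3424. arXiv:1111.6086.
\bibitem{BRi} B. Bercu and A. Richou. Large deviations and concentration inequalities for the Ornstein-Uhlenbeck process without tears. arXiv:1602.02092.
\bibitem{BRo} B. Bercu and A. Rouault. Sharp large deviations for the Ornstein-Uhlenbeck process. {\em Theory Probab. Appl.} 46 (2002), 1--19.
\bibitem{Bl} N. Bleistein. Uniform asymptotic expansions of integrals with stationary point near algebraic singularity. {\em Comm. Pure Appl. Math.} 19 (1966), 353--370.
\bibitem{BP} R. W. Butler and M. S. Paolella. Uniform saddlepoint approximations for ratios of quadratic forms. {\em Bernoulli} 14 (2008), 140--154.
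\bibitem{Cr} J. W. Craig. A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations. {\em Proc. IEEE MILCOM} (1991), 571--575.
\bibitem{dR} M. du Roy de Chaumaray. Sharp large deviations for the drift parameter of the explosive Cox-Ingersoll-Ross process. {\em Theory Probab. Appl.} 65 (2020), 454--469. arXiv:1806.08160.
\bibitem{FP} D. Florens-Landais and H. Pham. Large deviations in estimation of an Ornstein-Uhlenbeck model. {\em J. Appl. Probab.} 36 (1999), 60--77.
\bibitem{JLZ} H. Jiang, H. Liu and Y. Zhou. Asymptotic properties for the parameter estimation in Ornstein-Uhlenbeck process with discrete observations. {\em Electron. J. Statist.} 14 (2020), 3192--3229.
\bibitem{JWY} H. Jiang, Y. Wan and G. Yang. Deviation inequalities and Cram\'er-type moderate deviations for the explosive autoregressive process. {\em Bernoulli} 28 (2022), 2634--2662.
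\bibitem{JZ} H. Jiang and N. Zhang. Cram\'er-type moderate deviations for statistics in the non-stationary Ornstein-Uhlenbeck process. {\em Stochastics} 92 (2020).
\bibitem{LR} R. Lugannani and S. Rice. Saddle point approximation for the distribution of the sum of independent random variables. {\em Adv. Appl. Probab.} 12 (1980), 475--490.
\bibitem{PY} J. Pitman and M. Yor. A decomposition of Bessel bridges. {\em Z. Wahrsch. Verw. Gebiete} 59 (1982), 425--457.
\bibitem{Z} M. Zani. Large deviations for squared radial Ornstein-Uhlenbeck processes. {\em Stochastic Process. Appl.} 102 (2002), 25--42.
\end{thebibliography}

\end{document}
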